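\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\hh{\underline{h}}
\def\MM{\mathcal{M}}
\def\XX{\mathcal{X}}
\def\EE{\mathcal{E}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\NN{\mathcal{N}}
\def\JJ{\mathcal{J}}
\def\diam{\operatorname{diam}}
\def\mdim{\mathrm{mdim}}
\def\umdim{\overline{\mathrm{mdim}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\title[Sharp variational principles]{Sharp variational principles for metric mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form, at a fixed scale, of the variational principles for metric mean dimension. First, the principle for Shapira's entropy is an identity at every scale. Second, outside countably many scales the limit defining Katok's entropy exists and equals the least mutual information rate of a joining. Third, the principles for Katok's entropy and for upper and lower Brin-Katok entropy hold with a loss of a factor $2$ in the scale, and this loss cannot be reduced. We determine the best constant in every comparison between these entropies. Finally, for systems of finite upper metric mean dimension, we identify the quantity obtained by exchanging the upper limit with the supremum over ergodic measures.
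\end{abstract}

\maketitle

\section{Introduction}

Mean dimension, due to Gromov \cite{G}, distinguishes dynamical systems of infinite entropy. Its metric version, defined by Lindenstrauss and Weiss \cite{LW}, is the growth rate against $\log\frac1\epsilon$ of the topological entropy $S(\epsilon)$ at scale $\epsilon$. Lindenstrauss and Tsukamoto \cite{LT} expressed it through rate distortion functions of invariant measures, and other formulas followed in \cite{VV,GS}. Shi \cite{Shi21} proved variational principles in terms of Shapira's entropy $h^S_\mu$, Katok's entropy $h^K_\mu$ and the Brin-Katok entropy $h^{BK}_\mu$. The last one reads
\begin{equation}\label{eq:shi}
\umdim_M(\XX,d,T)=\limsup_{\epsilon\to0}\frac1{\log\frac1\epsilon}\sup_{\mu\in\EE_T(\XX)}h^{BK}_\mu(\epsilon),
\end{equation}
and its proof gives $S(36\epsilon)\le\sup_\mu h^{BK}_\mu(\epsilon)\le S(\epsilon/4)$. Problem 2 of \cite{Shi21} asks for a constant $c$ such that the lower entropies satisfy $\hh^K_\mu(c\epsilon,\delta)\le\hh^{BK}_\mu(\epsilon)$. Recently Shi \cite{Shi26} proved $h^K_\mu(6\epsilon,\delta)\le\hh^{BK}_\mu(\epsilon)$, and deduced \eqref{eq:shi} for $\hh^{BK}_\mu$. Many further comparisons, each with some loss in the scale, were obtained by Yang, Chen and Zhou \cite{YCZ}.

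Our first aim is to decide which of these losses are real. Let $C(\epsilon)\ge S(\epsilon)$ be the growth rate of covers by sets of diameter less than $\epsilon$. For Shapira's entropy nothing is lost: $C(\epsilon)=\max_\mu h^S_\mu(\epsilon)$ at every scale (Theorem \ref{thm:shapira}). For the Brin-Katok entropies we prove
\begin{equation}\label{eq:intro}
C(2\epsilon)\le\sup_{\mu\in\EE_T(\XX)}\hh^{BK}_\mu(\epsilon)\le\sup_{\mu\in\EE_T(\XX)}h^{BK}_\mu(\epsilon)\le S(\epsilon),
\end{equation}
and the same for Katok's entropies (Theorems \ref{thm:BK} and \ref{thm:katokVP}). Here an identity is impossible. There are systems of any given positive finite metric mean dimension in which both suprema equal $S(2\epsilon)$ at all small scales (Example \ref{ex:two}).

For an individual ergodic measure the answer is different. We show that
\[
h^K_\mu(c\epsilon,\delta)\le I_\mu(\epsilon)\le\min\{\hh^K_\mu(\epsilon,\delta),\hh^{BK}_\mu(\epsilon)\}\qquad\text{for every }c>1,
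\]
where $I_\mu(\epsilon)$ is the least mutual information rate of a joining of $\mu$ carried by $\{d(x,y)\le\epsilon\}$ (Theorem \ref{thm:katok}). So, outside countably many scales, the limit in Katok's entropy exists and does not depend on $\delta$. For uniquely ergodic systems the Brin-Katok limit exists too, although in general it may fail to exist on a whole interval of scales. The value $c=1$ is not allowed, so the constants that solve Problem 2 of \cite{Shi21} are exactly the numbers $c>1$. Theorem \ref{thm:table} lists the admissible constants for every pair of the five entropies.

Our second aim concerns the order of the limit and the supremum in \eqref{eq:shi}. They cannot be exchanged in general \cite[Section VIII]{LT}, \cite{CP}, and Carvalho and Pessil \cite[Section 2.5]{CP} ask under which conditions they can. When the upper metric mean dimension is finite, we prove that the exchanged expression is its countably stable modification (Theorem \ref{thm:exchange}). This gives a necessary and sufficient condition that does not mention measures. Finiteness cannot be omitted, and we have no such result for the lower metric mean dimension.

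Several of our tools are adapted from earlier work. The formula with joinings is modelled on the process definition of the rate distortion function \cite{GNO} and on the sample converses of \cite{Kie,KZ}. In that theory codewords can be concatenated freely. The centres of Bowen balls must be orbits of the system and cannot be concatenated, so we use Misiurewicz's averaging argument \cite{Mis} in place of subadditivity. Lemmas \ref{lem:bowen} and \ref{lem:parse} are fixed-scale forms of arguments of Bowen \cite{Bow}, and the parsing of orbits in the latter is close to that of \cite{Shi26}.

\section{Preliminaries}

\subsection{Metric mean dimension}
Throughout, $(\XX,d)$ is a compact metric space and $T$ is a homeomorphism of $\XX$. We write $\MM(\XX)\supset\MM_T(\XX)\supset\EE_T(\XX)$ for the Borel, the invariant and the ergodic probability measures. Put $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$, and let $B_n(x,\epsilon)$ and $\overline B_n(x,\epsilon)$ be the sets $\{y:d_n(x,y)<\epsilon\}$ and $\{y:d_n(x,y)\le\epsilon\}$.

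Let $r_n(\epsilon)$ be the least number of balls $B_n(x,\epsilon)$ that cover $\XX$. Let $s_n(\epsilon)$ be the largest size of a set with pairwise $d_n$-distances at least $\epsilon$. Let $c_n(\epsilon)$ be the least number of open sets of $d_n$-diameter less than $\epsilon$ that cover $\XX$. Denote by $R(\epsilon)$, $S(\epsilon)$, $C(\epsilon)$ the upper limits of $\frac1n\log r_n(\epsilon)$, $\frac1n\log s_n(\epsilon)$, $\frac1n\log c_n(\epsilon)$. A finite cover by open balls remains a cover if the radius is slightly decreased. With the usual comparisons this gives
\begin{equation}\label{eq:RSC}
C(2\epsilon)\le R(\epsilon)\le S(\epsilon)\le C(\epsilon)<\infty .
\end{equation}
Our strict inequalities are chosen to match open balls. The opposite convention, used in \cite{Shi21}, changes these functions at no more than countably many scales. The \emph{upper metric mean dimension} is
\[
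\umdim_M(\XX,d,T)=\limsup_{\epsilon\to0}\frac{S(\epsilon)}{\log\frac1\epsilon},
\]
and $\underline{\mdim}_M(\XX,d,T)$ is the corresponding lower limit. By \eqref{eq:RSC}, one may use $R$ or $C$ instead of $S$.

\subsection{Shapira's entropy}
All partitions are finite and Borel. We write $P^n=\bigvee_{j<n}T^{-j}P$, and likewise for covers, and $P^n(x)$ for the atom containing $x$. Put $h_\mu(P)=\lim\frac1nH_\mu(P^n)$. A partition is \emph{$\mu$-regular} if the boundaries of its atoms are $\mu$-null. There are $\mu$-regular partitions of arbitrarily small diameter. We freely use the Shannon-McMillan-Breiman theorem and Jacobs' formula $h_\nu(P)=\int h_\theta(P)\,d\tau(\theta)$, where $\tau$ is the ergodic decomposition of $\nu$; see \cite{Dow,Wal}.

For a finite open cover $\UU$, let $\NN_\mu(\UU,\delta)$ be the least number of its members whose union has measure at least $\delta$.

\begin{thm}[\cite{Sha}, Theorems 4.2 and 4.4]\label{thm:sha}
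Let $\mu\in\EE_T(\XX)$ and $\delta\in(0,1)$. For every finite open cover $\UU$, the limit $h^S_\mu(\UU)=\lim\frac1n\log\NN_\mu(\UU^n,\delta)$ exists and equals the infimum of $h_\mu(P)$ over the partitions $P$ refining $\UU$.
\end{thm}

For $\mu\in\MM_T(\XX)$ set
\[
h^S_\mu(\epsilon)=\inf_{\diam P<\epsilon}h_\mu(P).
\]
A partition of diameter less than $\epsilon$ refines an open cover of diameter less than $\epsilon$. Hence $h^S_\mu(\epsilon)=\inf_{\diam\UU<\epsilon}h^S_\mu(\UU)$ when $\mu$ is ergodic.

\subsection{Brin-Katok entropy and Katok's entropy}
Following \cite{BK}, put
\[
h^{BK}_\mu(x,\epsilon)=\limsup_{n\to\infty}-\frac1n\log\mu(B_n(x,\epsilon)),
\]
and let $\hh^{BK}_\mu(x,\epsilon)$ be the lower limit. For ergodic $\mu$ both are almost everywhere constant, with values $h^{BK}_\mu(\epsilon)$ and $\hh^{BK}_\mu(\epsilon)$. Following \cite{Kat}, for $\delta\in(0,1)$ let $N^\delta_\mu(n,\epsilon)$ be the least number of balls $B_n(y,\epsilon)$, $y\in\XX$, whose union has measure greater than $\delta$. The upper and lower limits of $\frac1n\log N^\delta_\mu(n,\epsilon)$ are denoted by $h^K_\mu(\epsilon,\delta)$ and $\hh^K_\mu(\epsilon,\delta)$. All these quantities are non-increasing in $\epsilon$.

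\subsection{Bowen's entropy of subsets}
An \emph{$\epsilon$-piece of length $n\ge1$} is an open set $U$ such that $d_n(x,y)<\epsilon$ for all $x,y\in U$. For $Z\subset\XX$, let $h^B(Z,\epsilon)$ be the infimum of all $t>0$ with the following property: for every $\eta>0$, the set $Z$ has a countable cover by $\epsilon$-pieces $U_i$ of lengths $n_i$ with $\sum_ie^{-tn_i}<\eta$. Note that a small $\eta$ forces all $n_i$ to be large. Directly from the definition,
\begin{equation}\label{eq:stable}
h^B\Big(\bigcup_{j\ge1}Z_j,\epsilon\Big)=\sup_jh^B(Z_j,\epsilon),\qquad h^B(TZ,\epsilon)\le h^B(Z,\epsilon).
\end{equation}
Moreover, if $a\ge0$ and each $W_n$ is covered by at most $e^{an+o(n)}$ $\epsilon$-pieces of length $n$, then
\begin{equation}\label{eq:limsup}
h^B\big(\limsup\nolimits_nW_n,\epsilon\big)\le a .
\end{equation}
A ball $B_n(y,\epsilon)$ is a $2\epsilon$-piece, and an $\epsilon$-piece lies in such a ball. So
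\[
\umdim{}^B_M(Z)=\limsup_{\epsilon\to0}\frac{h^B(Z,\epsilon)}{\log\frac1\epsilon}
\]
is the Bowen upper metric mean dimension of \cite{Wang,YCZ}, which is defined there with balls.

\subsection{Joinings}
Let $\lambda$ be a $T\times T$-invariant probability measure on $\XX\times\XX$ with marginals $\mu$ and $\nu$. For partitions $P,Q$ of $\XX$, put
\[
I_\lambda(P,Q)=h_\mu(P)+h_\nu(Q)-h_\lambda(P\times Q),\qquad I(\lambda)=\sup_{P,Q}I_\lambda(P,Q).
\]
Thus $I_\lambda(P,Q)$ is the limit of $\frac1n$ times the mutual information of $P^n$ and $Q^n$. It follows that
\[
I_\lambda(P,Q)\le I_\lambda(P',Q')+H_\mu(P|P')+H_\nu(Q|Q').
\]
The last two terms tend to zero with the diameters of $P'$ and $Q'$. Hence
\begin{equation}\label{eq:Ilim}
I(\lambda)=\lim_{k}I_\lambda(P_k,Q_k)\quad\text{whenever }\diam P_k,\ \diam Q_k\to0 .
\end{equation}
For $\mu\in\EE_T(\XX)$, let $\JJ_\mu(\epsilon)$ be the set of such $\lambda$ with first marginal $\mu$ and $\lambda\{(x,y):d(x,y)\le\epsilon\}=1$. The second marginal is arbitrary. Define
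\[
I_\mu(\epsilon)=\inf\{I(\lambda):\lambda\in\JJ_\mu(\epsilon)\}.
\]

\section{Variational principle I: Shapira's entropy}

In this section $\epsilon>0$ is fixed. The first lemma adapts standard facts of local entropy theory.

\begin{lem}\label{lem:usc}
Let $\nu\in\MM_T(\XX)$ have ergodic decomposition $\tau$.
\begin{enumerate}
\item The infimum defining $h^S_\nu(\epsilon)$ may be restricted to $\nu$-regular partitions. The function $\nu\mapsto h^S_\nu(\epsilon)$ is upper semicontinuous.
\item $h^S_\nu(\epsilon)\le\int h^S_\theta(\epsilon)\,d\tau(\theta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $P=\{A_1,\dots,A_k\}$ and $Q$ have diameter less than $\epsilon$, with $Q$ being $\nu$-regular. Take compact sets $K_i\subset A_i$, and disjoint open neighbourhoods $W_i$ of them with $\nu(\partial W_i)=0$ and $\diam W_i<\epsilon$. The sets $W_i$ and $B\setminus\bigcup_iW_i$, $B\in Q$, form a $\nu$-regular partition $P'$ of diameter less than $\epsilon$ with at most $k+\#Q$ atoms. It agrees with $P$ on $\bigcup_iK_i$, so $H_\nu(P'|P)\to0$ as $\nu(\bigcup_iK_i)\to1$. Since $h_\nu(P')\le h_\nu(P)+H_\nu(P'|P)$, the first claim follows. The second holds because $\theta\mapsto h_\theta(P')=\inf_m\frac1mH_\theta((P')^m)$ is upper semicontinuous at $\nu$.

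(2) By the proof of (1), for each rational $t$ the set $\{\theta:h^S_\theta(\epsilon)<t\}$ is the union of the interiors of the sets $\{\theta:h_\theta(P)<t\}$ with $\diam P<\epsilon$. Taking countable subcovers, we obtain partitions $P_1,P_2,\dots$ of diameter less than $\epsilon$ such that $h^S_\theta(\epsilon)=\inf_jh_\theta(P_j)$ for all invariant $\theta$. Fix $J$, and let $\theta_x$ be the ergodic component of $x$. Split $\XX$ into invariant Borel sets $X_1,\dots,X_J$ according to the first $j\le J$ that minimizes $h_{\theta_x}(P_j)$. Let $P$ be the partition equal to $P_j$ on $X_j$. Then $\diam P<\epsilon$, and Jacobs' formula gives $h_\nu(P)=\int\min_{j\le J}h_\theta(P_j)\,d\tau(\theta)$. Let $J\to\infty$.
\end{proof}

Write $\theta_{x,n}=\frac1n\sum_{j<n}\delta_{T^jx}$, and let $V(x)\subset\MM_T(\XX)$ be the nonempty set of limit points of these measures.

\begin{lem}\label{lem:bowen}
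Let $t\ge0$, and let $Z$ be the set of $x$ such that $h^S_\nu(\epsilon)\le t$ for some $\nu\in V(x)$. Then $h^B(Z,\epsilon)\le t$.
\end{lem}
\begin{proof}
Let $a>t$ and $h^S_\nu(\epsilon)\le t$. Choose a $\nu$-regular $P$ with $\diam P<\epsilon$ and an integer $m$ with $H_\nu(P^m)<ma$. There is a strictly positive probability vector $p$ on $P^m$ such that $f(x)=-\log p(P^m(x))$ satisfies $\int f\,d\nu<ma$. The function $f$ is bounded and continuous $\nu$-almost everywhere. So $\int f\,d\theta<ma$ for all $\theta$ in an open neighbourhood $O$ of $\nu$ in $\MM(\XX)$. Countably many such neighbourhoods cover all the measures $\nu$ in question. By \eqref{eq:stable} and \eqref{eq:limsup}, it suffices to cover $W_n=\{x:\theta_{x,n}\in O\}$ by $O(e^{an})$ $\epsilon$-pieces of length $n$.

If $x\in W_n$, then for some $0\le r<m$ the sum of $f(T^jx)$ over $0\le j<n$ with $j\equiv r\pmod m$ is less than $an$. The sequence of the atoms $P^m(T^jx)$ for these $j$ thus has product probability greater than $e^{-an}$. For given $r$ there are at most $e^{an}$ such sequences. Each of them, together with $P^r(x)$, determines $P^n(x)$. Hence $W_n$ meets at most $m(\#P)^me^{an}$ atoms of $P^n$, and each atom lies in an $\epsilon$-piece of length $n$.
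\end{proof}

\begin{lem}\label{lem:parse}
If $\mu\in\EE_T(\XX)$ and $Z\subset\XX$ has positive outer $\mu$-measure, then $h^S_\mu(\epsilon)\le h^B(Z,\epsilon)$. Moreover, $C(\epsilon)=h^B(\XX,\epsilon)$.
\end{lem}
\begin{proof}
Let $t>h^B(Z,\epsilon)$. By \eqref{eq:stable}, we can cover $\bigcup_{j\ge0}T^jZ$ by $\epsilon$-pieces $U_i$ of lengths $n_i$ with $\sum e^{-tn_i}<\frac12$. Let $W=\bigcup U_i$. The forward invariant Borel set $\bigcap_{j\ge0}T^{-j}W$ contains $Z$, so $\mu(W)=1$ by ergodicity.

Fix a finite open cover $\VV$ of diameter less than $\epsilon$, and let $\alpha>0$. Choose finitely many compact sets $K_i\subset U_i$ whose union $K$ has measure greater than $1-\alpha$. Let $L$ be the largest of the corresponding $n_i$. By compactness, each $T^jK_i$ with $0\le j<n_i$ lies in an open set of diameter less than $\epsilon$. Adding these open sets to $\VV$, we get a finite open cover $\UU$ with $\diam\UU<\epsilon$ such that $K_i$ lies in a member of $\UU^{n_i}$.

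Regard each index $i$ as a letter of length $n_i$ and weight $e^{-tn_i}$. Regard each member of $\VV$ as a letter of length $1$ and weight $1/(2\#\VV)$. Lengths of letters add and weights multiply. The letters have total weight less than $1$. By induction on $n$, the words of length $n$ have total weight at most $1$.

Let $G_n$ be the set of $x$ with $T^jx\notin K$ for at most $\alpha n$ times $j<n$. Then $\mu(G_n)\to1$. We assign to $x\in G_n$ a word of length $n$, starting at time $j=0$. If $T^jx\in K_i$ for some $i$ with $j+n_i\le n$, write such a letter $i$. Otherwise write a member of $\VV$ containing $T^jx$. Then advance $j$ by the length of the letter. At most $\alpha n+L$ letters come from $\VV$, so the word has weight at least $e^{-tn}(2\#\VV)^{-\alpha n-L}$. Points with the same word lie in one member of $\UU^n$. Therefore $G_n$ is covered by at most
\[
e^{tn}(2\#\VV)^{\alpha n+L}
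\]
members of $\UU^n$. Theorem \ref{thm:sha} gives $h^S_\mu(\epsilon)\le t+\alpha\log(2\#\VV)$, which proves the first claim.

If $Z=\XX$, compactness allows us to take $K=\XX$ and $\alpha=0$. The same count then gives $C(\epsilon)\le h^B(\XX,\epsilon)$. The reverse inequality follows from \eqref{eq:limsup}.
\end{proof}

We arrive at an exact form of \cite[Theorem 3.2]{Shi21}. It is the analogue, for a scale, of the local variational principle for a single open cover \cite{GW}.

\begin{thm}\label{thm:shapira}
For every $\epsilon>0$,
\[
C(\epsilon)=\max_{\mu\in\EE_T(\XX)}h^S_\mu(\epsilon)=\max_{\nu\in\MM_T(\XX)}h^S_\nu(\epsilon).
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:usc}, the function $h^S_\nu(\epsilon)$ attains its maximum $M$ on $\MM_T(\XX)$, and almost every ergodic component of a maximizer is a maximizer. Lemma \ref{lem:bowen} gives $h^B(\XX,\epsilon)\le M$. Lemma \ref{lem:parse} gives $M\le h^B(\XX,\epsilon)=C(\epsilon)$.
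\end{proof}

\section{Variational principle II: Katok's entropy}

We begin with Shannon's random covering argument.

\begin{lem}\label{lem:random}
Let $\mu,\nu\in\MM(\XX)$, $a\ge0$ and
\[
Z_n=\{x:\nu(B_n(x,\epsilon))\ge e^{-an}\}.
\]
Some $\lceil ne^{an}\rceil$ balls $B_n(y,\epsilon)$ cover $Z_n$ up to a set of $\mu$-measure at most $e^{-n}$. In particular, if $\limsup-\frac1n\log\nu(B_n(x,\epsilon))\le a$ for $\mu$-a.e. $x$, then $h^K_\mu(\epsilon,\delta)\le a$ for all $\delta$.
\end{lem}
\begin{proof}
Choose the centres independently with law $\nu$. A given point of $Z_n$ is missed with probability at most $(1-e^{-an})^{ne^{an}}\le e^{-n}$, and Fubini's theorem yields a good choice. For the last claim, apply this with any $a'>a$, for which $\mu(Z_n)\to1$.
\end{proof}

The next proposition is the main step. A single ball that contains many typical points already produces a joining of small information.

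\begin{prop}\label{prop:converse}
Let $\mu\in\EE_T(\XX)$ and $\epsilon,\eta>0$. There is a Borel set $G$ with $\mu(G)>1-\eta$ such that, for every $a<I_\mu(\epsilon)$ and all large $n$,
\[
\sup_{y\in\XX}\mu\big(G\cap\overline B_n(y,\epsilon)\big)\le e^{-an}.
\]
\end{prop}
\begin{proof}
Fix $\mu$-regular partitions $P_k$ with $\diam P_k\to0$. By Egorov's theorem there is $G$ with $\mu(G)>1-\eta$ on which $\theta_{x,n}\to\mu$ uniformly and, for each $k$, $-\frac1n\log\mu(P_k^n(x))\to h_\mu(P_k)$ uniformly.

Suppose that $\mu(G\cap\overline B_n(y_n,\epsilon))>e^{-an}$ for infinitely many $n$. We show that $I_\mu(\epsilon)\le a$. Let $\rho_n$ be the normalized restriction of $\mu$ to $G\cap\overline B_n(y_n,\epsilon)$, and put
\[
\lambda_n=\frac1n\sum_{j<n}T^j\rho_n\times\delta_{T^jy_n}.
\]
Along a subsequence $\lambda_n$ converges to a $T\times T$-invariant measure $\lambda$, carried by the closed set $\{d\le\epsilon\}$. The first marginal of $\lambda_n$ is $\int\theta_{x,n}\,d\rho_n(x)$, which tends to $\mu$. Hence $\lambda\in\JJ_\mu(\epsilon)$. Let $\nu$ be its second marginal.

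Let $P=P_k$ and $h=h_\mu(P)$, and let $Q$ be $\nu$-regular. By the choice of $G$, every atom of $P^n$ has $\rho_n$-measure at most $e^{-n(h-a-o(1))}$. Thus
\[
H_{\rho_n}(P^n)\ge n(h-a-o(1)).
\]
Fix $m$. For each $0\le r<m$, the partition $P^n$ is refined by the join of $P^r$ and the partitions $T^{-j}P^m$ with $0\le j<n$, $j\equiv r\pmod m$. Summing over $r$ gives
\[
mH_{\rho_n}(P^n)\le\sum_{j<n}H_{T^j\rho_n}(P^m)+m^2\log\#P .
\]
View $P^m$ in the first coordinate and $Q^m$ in the second. Conditional entropy is concave in the measure, and $\lambda_n$ is an average of product measures. Therefore
\[
H_{\lambda_n}(P^m|Q^m)\ge\frac1n\sum_{j<n}H_{T^j\rho_n}(P^m)\ge m(h-a-o(1)).
\]
Since $P^m\times Q^m$ is $\lambda$-regular, we get $H_\lambda(P^m|Q^m)\ge m(h-a)$. Dividing by $m$ and letting $m\to\infty$, we find $h_\lambda(P\times Q)-h_\nu(Q)\ge h-a$. This says that $I_\lambda(P,Q)\le a$. By \eqref{eq:Ilim}, $I(\lambda)\le a$.
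\end{proof}

\begin{prop}\label{prop:direct}
Let $\mu\in\EE_T(\XX)$, $0<\epsilon<\epsilon'$ and $a>I_\mu(\epsilon)$. There is $\nu\in\EE_T(\XX)$ such that
\[
\limsup_{n\to\infty}-\frac1n\log\nu(B_n(x,\epsilon'))\le a\quad\text{for $\mu$-a.e. }x .
\]
\end{prop}
\begin{proof}
Take $P$ with $\diam P<(\epsilon'-\epsilon)/2$ and $\lambda\in\JJ_\mu(\epsilon)$ with $I_\lambda(P,P)<a$. Since $\mu$ is ergodic, almost every ergodic component of $\lambda$ belongs to $\JJ_\mu(\epsilon)$. By Jacobs' formula, $I_\lambda(P,P)$ is the average of its values on the components. So we may assume that $\lambda$ is ergodic. Let $\nu$ be its second marginal.

Let $\Gamma_n$ be the union of the rectangles $A\times B$ with $A,B\in P^n$ and
\[
0<\lambda(A\times B)\le e^{an}\mu(A)\nu(B).
\]
By the Shannon-McMillan-Breiman theorem for $\mu$, $\nu$ and $\lambda$, almost every $(x,y)$ lies in $\Gamma_n$ for all large $n$. Each of these rectangles contains a pair at $d_n$-distance at most $\epsilon$, so $B\subset B_n(x,\epsilon')$ for all $x\in A$. Summing over $B$ with $A=P^n(x)$, we obtain
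\[
\nu(B_n(x,\epsilon'))\ge e^{-an}g_n(x),\qquad g_n(x):=\frac{\lambda(\Gamma_n\cap(A\times\XX))}{\mu(A)} .
\]
The set of $(x,y)\in\Gamma_n$ with $g_n(x)<n^{-2}$ has $\lambda$-measure at most $n^{-2}$. By the Borel-Cantelli lemma, for $\mu$-a.e. $x$ we have $g_n(x)\ge n^{-2}$ for all large $n$.
\end{proof}

\begin{thm}\label{thm:katok}
Let $\mu\in\EE_T(\XX)$. For all $0<\epsilon<\epsilon'$ and $\delta,\delta'\in(0,1)$,
\begin{equation}\label{eq:katok}
h^K_\mu(\epsilon',\delta')\le I_\mu(\epsilon)\le\min\{\hh^K_\mu(\epsilon,\delta),\ \hh^{BK}_\mu(\epsilon)\}.
\end{equation}
Let $\epsilon$ lie outside the countable set of discontinuities of $I_\mu$. Then
\[
\lim_{n\to\infty}\frac1n\log N^\delta_\mu(n,\epsilon)=I_\mu(\epsilon)\quad\text{for every }\delta\in(0,1).
\]
If moreover $T$ is uniquely ergodic, then
\[
\lim_{n\to\infty}-\frac1n\log\mu(B_n(x,\epsilon))=I_\mu(\epsilon)\quad\text{for $\mu$-a.e. }x .
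\]
\end{thm}
\begin{proof}
The first inequality follows from Proposition \ref{prop:direct} and Lemma \ref{lem:random}. For the second, let $a<I_\mu(\epsilon)$, and take $G$ from Proposition \ref{prop:converse} with $\eta<\delta/2$. A union of balls of measure greater than $\delta$ meets $G$ in measure greater than $\delta/2$. Thus $N^\delta_\mu(n,\epsilon)\ge\frac\delta2e^{an}$ for large $n$, and $\hh^K_\mu(\epsilon,\delta)\ge a$. Also, by Fubini's theorem, for large $n$,
\[
\int_G\mu(B_n(x,\epsilon))\,d\mu(x)=\int\mu(G\cap B_n(y,\epsilon))\,d\mu(y)\le e^{-an}.
\]
So for $a'<a$ the series $\sum_ne^{a'n}\mu(B_n(x,\epsilon))$ converges almost everywhere on $G$. Hence $\hh^{BK}_\mu(\epsilon)\ge a$, and \eqref{eq:katok} is proved.

In particular $I_\mu$ is finite, and it is non-increasing. At a point of continuity, \eqref{eq:katok} gives $h^K_\mu(\epsilon,\delta)\le I_\mu(\epsilon-)=I_\mu(\epsilon)\le\hh^K_\mu(\epsilon,\delta)$. If $T$ is uniquely ergodic, then $\nu=\mu$ in Proposition \ref{prop:direct}. So $h^{BK}_\mu(\epsilon)\le I_\mu(\epsilon-)$, and we conclude in the same way.
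\end{proof}

Here is the variational principle for Katok's entropy.

\begin{thm}\label{thm:katokVP}
Let $\epsilon>0$ and $\delta\in(0,1)$. Every $\mu\in\EE_T(\XX)$ satisfies $h^S_\mu(2\epsilon)\le\hh^K_\mu(\epsilon,\delta)$, and
\[
C(2\epsilon)\le\sup_{\mu\in\EE_T(\XX)}\hh^K_\mu(\epsilon,\delta)\le\sup_{\mu\in\EE_T(\XX)}h^K_\mu(\epsilon,\delta)\le R(\epsilon).
\]
\end{thm}
\begin{proof}
Let $a>\hh^K_\mu(\epsilon,\delta)$. For infinitely many $n$ there is a union $W_n$ of at most $e^{an}$ balls $B_n(y,\epsilon)$ with $\mu(W_n)>\delta$. Put $W_n=\emptyset$ for the other $n$. Then $W=\limsup W_n$ has measure at least $\delta$, and $h^B(W,2\epsilon)\le a$ by \eqref{eq:limsup}. Lemma \ref{lem:parse} gives $h^S_\mu(2\epsilon)\le a$. The rest follows from Theorem \ref{thm:shapira} and $N^\delta_\mu(n,\epsilon)\le r_n(\epsilon)$.
\end{proof}

By the last two theorems, \eqref{eq:shi} also holds with $I_\mu(\epsilon)$ in place of $h^{BK}_\mu(\epsilon)$.

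\section{Variational principle III: Brin-Katok entropy}

In the following lemma the measure of the balls need not be related to the measure that selects their centres.

\begin{lem}\label{lem:local}
Let $\mu\in\EE_T(\XX)$, $\nu\in\MM(\XX)$ and $\epsilon>0$. Then
\[
\hh^{BK}_\nu(x,\epsilon)\ge h^S_\mu(2\epsilon)\ \text{ for $\mu$-a.e. }x,\qquad h^{BK}_\nu(x,\epsilon)\le S(\epsilon)\ \text{ for $\nu$-a.e. }x .
\]
\end{lem}
\begin{proof}
Suppose that $\hh^{BK}_\nu(x,\epsilon)<a$ on a set of positive $\mu$-measure. Let $Z_n$ be as in Lemma \ref{lem:random}, and let $W_n$ be the union of the balls given there. Then $\mu(\limsup Z_n)>0$ and $\sum_n\mu(Z_n\setminus W_n)<\infty$, so $\mu(\limsup W_n)>0$. By \eqref{eq:limsup} and Lemma \ref{lem:parse}, $h^S_\mu(2\epsilon)\le a$. This proves the first claim.

Next let $Y_n=\{x:\nu(B_n(x,\epsilon))\le1/(n^2s_n(\epsilon))\}$. Take a maximal subset of $Y_n$ with pairwise $d_n$-distances at least $\epsilon$. The balls of radius $\epsilon$ around its points cover $Y_n$, so $\nu(Y_n)\le n^{-2}$. The second claim follows from the Borel-Cantelli lemma.
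\end{proof}

If $\diam P<\epsilon$, then $P^n(x)\subset B_n(x,\epsilon)$. So the Shannon-McMillan-Breiman theorem gives $h^{BK}_\mu(\epsilon)\le h^S_\mu(\epsilon)$ for ergodic $\mu$. Combine this with Theorem \ref{thm:katokVP} and with Lemmas \ref{lem:random} and \ref{lem:local} for $\nu=\mu$. We obtain, for every $\mu\in\EE_T(\XX)$,
\begin{equation}\label{eq:chain}
\begin{gathered}
h^S_\mu(2\epsilon)\le\hh^K_\mu(\epsilon,\delta)\le h^K_\mu(\epsilon,\delta)\le h^{BK}_\mu(\epsilon)\le h^S_\mu(\epsilon),\\
h^S_\mu(2\epsilon)\le\hh^{BK}_\mu(\epsilon)\le h^{BK}_\mu(\epsilon).
\end{gathered}
\end{equation}

We can now sharpen \cite[Theorem 5.2]{Shi21} and \cite[Theorem 2]{Shi26}.

\begin{thm}\label{thm:BK}
The inequalities \eqref{eq:intro} hold for every $\epsilon>0$, and some ergodic $\mu$ satisfies $\hh^{BK}_\mu(\epsilon)\ge C(2\epsilon)$. Moreover, there is one measure $\mu_*\in\MM_T(\XX)$ such that, for all $\epsilon>0$,
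\[
C(2\epsilon)\le\esssup_{x\sim\mu_*}\hh^{BK}_{\mu_*}(x,\epsilon)\le\esssup_{x\sim\mu_*}h^{BK}_{\mu_*}(x,\epsilon)\le S(\epsilon).
\]
Consequently,
\[
\umdim_M(\XX,d,T)=\max_{\mu\in\MM_T(\XX)}\limsup_{\epsilon\to0}\frac1{\log\frac1\epsilon}\esssup_{x\sim\mu}\hh^{BK}_\mu(x,\epsilon),
\]
and the same holds for $\underline{\mdim}_M$ with $\liminf$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:shapira} there is an ergodic $\mu_\epsilon$ with $h^S_{\mu_\epsilon}(2\epsilon)=C(2\epsilon)$. Lemma \ref{lem:local} gives the first assertion and all the upper bounds.

Let $(\epsilon_k)_{k\ge1}$ be dense in $(0,\infty)$ and contain all discontinuities of $\epsilon\mapsto C(2\epsilon)$. Put $\mu_*=\sum_k2^{-k}\mu_{\epsilon_k}$. By Lemma \ref{lem:local}, $\hh^{BK}_{\mu_*}(x,\epsilon_k)\ge C(2\epsilon_k)$ for $\mu_{\epsilon_k}$-a.e. $x$, and hence on a set of positive $\mu_*$-measure. This is the lower bound at $\epsilon_k$. At any other scale it follows by monotonicity, on approximating $\epsilon$ from the right. The last formula follows from \eqref{eq:RSC}.
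\end{proof}

Countable convex combinations were used in this way for Katok's and Shapira's entropies in \cite{CP}. It is also shown there that the last formula fails for the average of the local entropy.

\begin{ex}\label{ex:two}
For each $D\in(0,\infty)$ we construct a system such that
\begin{equation}\label{eq:ex}
\sup_{\mu\in\EE_T(\XX)}F_\mu(\epsilon)=R(2\epsilon)=S(2\epsilon)=C(2\epsilon)=\log\lfloor\epsilon^{-D}\rfloor
\end{equation}
for all $0<\epsilon\le1$ and each $F\in\{\hh^K,h^K,\hh^{BK},h^{BK}\}$. It has metric mean dimension $D$. Thus the factor $2$ in Theorems \ref{thm:katokVP} and \ref{thm:BK} cannot be reduced, even for small $\epsilon$ and with $R$ in place of $C$.

On a shift space over a finite alphabet we write $\rho(x,x')=2^{-\min\{|i|:x_i\ne x_i'\}}$. Let $\omega^*_0=*$ and $\omega^*_i=i\bmod2$ for $i\ne0$. The orbit closure $\Omega$ of $\omega^*$ consists of its orbit and an orbit of period two. For $q\ge2$ consider the shift on $X_q=\Omega\times\{1,\dots,q\}^\Z$. For $x=(\omega,y)$ and $x'=(\omega',y')$, set
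\[
d^{(q)}(x,x')=\begin{cases}\rho(x,x')&\text{if }(\omega_0,y_0)=(\omega_0',y_0'),\\1&\text{if }\{\omega_0,\omega_0'\}=\{0,1\},\\2&\text{otherwise.}\end{cases}
\]
This is a compatible metric. An invariant measure $\mu$ has entropy at most $\log q$ and gives mass $\frac12$ to the fibre over each periodic point of $\Omega$. If $\epsilon>1$, a Bowen ball of radius $\epsilon$ centred in one of these fibres contains the other. So $h^{BK}_\mu(\epsilon)=0$ for $\epsilon>1$. On the other hand, $B_n((\omega',y'),2)$ contains $(\omega^*,y)$ only if $\omega'=\omega^*$ and $y'_i=y_i$ for $0\le i<n$. Hence $r_n(2)\ge q^n$.

Let $\XX$ be the disjoint union of the $X_q$ and a fixed point $X_\infty$. Put $\epsilon_q=q^{-1/D}$. Use the metric $\epsilon_qd^{(q)}$ on $X_q$, and let points of $X_q$ and $X_{q'}$ be at distance $2\epsilon_q$ when $q<q'\le\infty$. Then $\XX$ is compact and the map is a homeomorphism. Let $q=\lfloor\epsilon^{-D}\rfloor$. An ergodic measure on $X_{q'}$ has $h^{BK}_\mu(\epsilon)=0$ if $q'>q$, and $h^{BK}_\mu(\epsilon)\le\log q$ if $q'\le q$. If $q\ge2$, a ball of radius $2\epsilon\le2\epsilon_q$ that meets $X_q$ is centred in $X_q$, so $R(2\epsilon)\ge\log q$. Now \eqref{eq:RSC}, Theorem \ref{thm:shapira} and \eqref{eq:chain} give
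\[
\log q\le R(2\epsilon)\le S(2\epsilon)\le C(2\epsilon)\le\sup_\mu F_\mu(\epsilon)\le\sup_\mu h^{BK}_\mu(\epsilon)\le\log q ,
\]
which is \eqref{eq:ex}.
\end{ex}

The upper bounds in the two theorems are also optimal. Indeed, for $\{0,1\}^\Z$ with the metric $\rho$ and the uniform Bernoulli measure, $R$, $S$, $C$ and all five entropies equal $\log2$ when $\epsilon\le1$ and vanish when $\epsilon>1$.

\section{Variational principle IV: exchanging the supremum and the limit}

Packing dimension is obtained from upper box dimension by making it countably stable. In the same way we define
\begin{equation}\label{eq:sigma}
\umdim{}^\sigma_M(\XX,d,T)=\inf\Big\{\sup_{j\ge1}\umdim{}^B_M(Z_j):\ \XX=\bigcup_{j\ge1}Z_j\Big\}.
\end{equation}
The sets $Z_j$ are arbitrary. By Lemma \ref{lem:parse}, the trivial decomposition gives the value $\umdim_M(\XX,d,T)$.

\begin{thm}\label{thm:exchange}
Let $F$ be any of $\hh^K,h^K,\hh^{BK},h^{BK},h^S$. If $\umdim_M(\XX,d,T)$ is finite, then
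\begin{equation}\label{eq:exchange}
\sup_{\mu\in\EE_T(\XX)}\limsup_{\epsilon\to0}\frac{F_\mu(\epsilon)}{\log\frac1\epsilon}=\umdim{}^\sigma_M(\XX,d,T).
\end{equation}
In that case the supremum and the limit in \eqref{eq:shi} can be exchanged if and only if $\sup_j\umdim{}^B_M(Z_j)=\umdim_M(\XX,d,T)$ for every countable cover $(Z_j)$ of $\XX$.

For an arbitrary system, \eqref{eq:exchange} holds if in \eqref{eq:sigma} we only require $\bigcup_jZ_j$ to have full measure for every invariant measure.
\end{thm}
\begin{proof}
For $\nu\in\MM_T(\XX)$ put $D(\nu)=\limsup_{\epsilon\to0}h^S_\nu(\epsilon)/\log\frac1\epsilon$. By \eqref{eq:chain}, the left side of \eqref{eq:exchange} is $D_*=\sup_{\mu\in\EE_T(\XX)}D(\mu)$.

Let $\mu$ be ergodic, and let $\bigcup_jZ_j$ have full $\mu$-measure. Some $Z_j$ has positive outer measure, and Lemma \ref{lem:parse} gives $D(\mu)\le\umdim{}^B_M(Z_j)$. This proves one inequality in both versions.

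For the other, we may assume $D_*<\infty$. Let $a>D_*$, and for $j\ge1$ put
\[
Z_j=\Big\{x:\ \text{some }\nu\in V(x)\text{ has }h^S_\nu(\epsilon)\le a\log\tfrac1\epsilon\text{ for all }\epsilon<\tfrac1j\Big\}.
\]
Lemma \ref{lem:bowen} gives $\umdim{}^B_M(Z_j)\le a$. The union of the $Z_j$ contains every $x$ such that $D(\nu)<a$ for some $\nu\in V(x)$. In particular it contains the generic points of all ergodic measures. These form a set of full measure for every invariant measure, which proves the last assertion.

Suppose now that $\umdim_M(\XX,d,T)<\infty$. By monotonicity, $D(\nu)$ can be computed along $\epsilon=2^{-k}$. By Theorem \ref{thm:shapira}, the functions $\theta\mapsto h^S_\theta(2^{-k})/(k\log2)$ are uniformly bounded. Lemma \ref{lem:usc}(2) and the reverse Fatou lemma give
\[
D(\nu)\le\int D(\theta)\,d\tau(\theta)<a
\]
for every invariant $\nu$, where $\tau$ is its ergodic decomposition. So the sets $Z_j$ cover $\XX$, and \eqref{eq:exchange} follows.
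\end{proof}

The last display is the analogue of a convexity theorem of Tsukamoto for rate distortion dimension \cite{Tsu}.

\begin{ex}
The identity \eqref{eq:exchange} can fail in infinite dimension. Let $A$ be the disjoint union of finite sets $A_k$, $k\ge1$, with $\#A_k=2^{4^k}$, and a single point $A_\infty$. For distinct $a\in A_k$ and $b\in A_l$ with $k\le l$, put $|a-b|=2^{-k}$. Give $A^\Z$ the metric $\sup_i2^{-|i|}|x_i-y_i|$. For $i\ge1$ let $k(i)-1$ be the $2$-adic valuation of $\lfloor\sqrt i\rfloor$, and let $k(i)=\infty$ for $i\le0$. Let $\XX$ be the closure of the union of all shifts of $E=\prod_iA_{k(i)}$.

The function $k(i)$ changes its value $O(\sqrt n)$ times in any interval of length $n$. So for each $k<\infty$, every invariant measure vanishes on the clopen set where exactly one of $x_0,x_1$ lies in $A_k$. Hence each ergodic measure is carried by some $A_k^\Z$ with $k\le\infty$ and has finite entropy. The left side of \eqref{eq:exchange} is therefore $0$.

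Let $\theta$ be the product of the uniform measures on $E$. The set $\{i\ge1:k(i)=k\}$ has density $2^{-k}$. Two points of $E$ in a $2^{-k}$-piece of length $n$ agree at all $i<n$ in this set. So such a piece has $\theta$-measure at most $2^{-n(2^k-o(1))}$. Any $Z$ of positive outer $\theta$-measure thus satisfies $h^B(Z,2^{-k})\ge2^k\log2$ for all $k$. It follows that the right side of \eqref{eq:exchange} is infinite.
\end{ex}

\section{Discussion on the optimal constants}

We finish by showing that no comparison in \eqref{eq:katok} and \eqref{eq:chain} between the five entropies can be improved.

\begin{thm}\label{thm:table}
Let $c>0$. The inequality $F_\mu(c\epsilon)\le G_\mu(\epsilon)$ holds for all systems, all ergodic $\mu$, all $\epsilon>0$ and all $\delta\in(0,1)$ if and only if $c$ satisfies the condition in row $F$ and column $G$ below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
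 &\hh^K&h^K&\hh^{BK}&h^{BK}&h^S\\\hline
\hh^K&&c\ge1&c>1&c\ge1&c\ge1\\
h^K&c>1&&c>1&c\ge1&c\ge1\\
\hh^{BK}&c\ge2&c\ge2&&c\ge1&c\ge1\\
h^{BK}&c\ge2&c\ge2&c\ge2&&c\ge1\\
h^S&c\ge2&c\ge2&c\ge2&c\ge2&
\end{array}
\]
\end{thm}
\begin{proof}
The conditions are sufficient by \eqref{eq:katok}, \eqref{eq:chain} and monotonicity. For necessity, let $Y=\{0,1\}^\Z$ with the uniform Bernoulli measure $\beta$.

\smallskip
\emph{Step 1: three simple examples.} The system $(Y,\rho,\beta)$ excludes $c<1$ in every entry. The system $X_q$ of Example \ref{ex:two} has, by Theorem \ref{thm:shapira}, an ergodic measure with $h^S_\mu(2)\ge\log q$. The other four entropies of this measure vanish for $\epsilon>1$. This settles the last row. Next, add to $(Y,2\rho)$ a fixed point at distance $1$ from all other points. Then $\hh^{BK}_\beta(2)=\log2$, while $h^K_\beta(\epsilon,\delta)=0$ for $\epsilon>1$. This settles the first two columns in the rows $\hh^{BK}$ and $h^{BK}$.

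It remains to find ergodic measures with each of the following properties:
\begin{itemize}
\item[(a)] $h^{BK}_\mu(2)>0$, and $\hh^{BK}_\mu(\epsilon)=0$ for all $\epsilon>1$;
\item[(b)] $h^K_\mu(2,\delta)>0=\hh^K_\mu(2,\delta)$ for $\delta<\frac14$;
\item[(c)] $\hh^K_\mu(2,\delta)>0=\hh^{BK}_\mu(2)$ for all $\delta$.
\end{itemize}

\smallskip
\emph{Step 2: a common construction.} Let $(\Omega,\rho_0,T_0)$ be a system with $\rho_0\le1$ and an ergodic measure $m$. Let $\phi:\Omega\times\Omega\to[0,1]$ be symmetric and $1$-Lipschitz in each variable. On $\XX=\Omega\times Y$ take the product of $T_0$ and the shift. The measure $\mu=m\times\beta$ is ergodic because $\beta$ is mixing. Put
\[
d((\omega,y),(\omega',y'))=\begin{cases}\max\{\rho_0(\omega,\omega'),\rho(y,y')\}&\text{if }y_0=y_0',\\2-\phi(\omega,\omega')&\text{if }y_0\ne y_0'.\end{cases}
\]
The Lipschitz condition gives the triangle inequality, and $d$ induces the product topology. The ball $B_n((\omega',y'),2)$ consists of all $(\omega,y)$ such that $y_i=y_i'$ whenever $0\le i<n$ and $\phi(T_0^i\omega,T_0^i\omega')=0$. So its fibre over $\omega$ has $\beta$-measure
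\begin{equation}\label{eq:fibre}
2^{\kappa_n(\omega,\omega')-n},\qquad\kappa_n(\omega,\omega'):=\#\{0\le i<n:\phi(T_0^i\omega,T_0^i\omega')>0\}.
\end{equation}

Let $\Z_2$ be the $2$-adic integers, with the map $z\mapsto z+1$ and Haar measure $m_0$. Put $p_1=64$, $p_{k+1}=2^{4p_k}$ and $n_k=\sqrt{p_k}/2$. Then $(\log p_k)/n_k\to0$. Given powers of two $w_k\in[p_k^{-1/2},\frac12]$, let
\[
W_k=\{z:z\bmod p_k\in[0,w_kp_k)\},\quad W_k'=\{z:z\bmod p_k\in[0,w_kp_k/2)\}.
\]
If $z\in W_k'$, then $z+i\in W_k$ for $0\le i<n_k$.

\smallskip
\emph{Step 3: property (a).} Take $w_k=p_k^{-1/2}$, so that $\sum w_k<\frac14$, and let $W=\bigcup_kW_k$. Let $\Omega=\{0,1\}^\Z$ with the shift and the metric $\rho$. Let $m$ be the image of $m_0$ under $z\mapsto(1_W(z+i))_{i\in\Z}$, and let $\phi(\omega,\omega')=\max\{\omega_0,\omega_0'\}$. The metric $d$ takes no value in $(1,2)$, so all radii in $(1,2]$ give the same balls. By \eqref{eq:fibre}, every ball $B_{n_k}(x,2)$ has measure at least $m_0(W_k')\ge1/p_k$. Hence $\hh^{BK}_\mu(\epsilon)=0$ for $\epsilon>1$.

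Now let $n=p_k$. In $n$ steps every $z$ visits $\bigcup_{j\le k}W_j$ at most $n/4$ times. The points that visit $\bigcup_{j>k}W_j$ in $n$ steps have measure at most $2np_{k+1}^{-1/2}\le2^{-n}$. So, outside a set of $m$-measure at most $2^{-n}$, the sequence $\omega$ has at most $n/4$ ones in $[0,n)$. By the Borel-Cantelli lemma, almost every $\omega'$ has this property for all large $k$. If $\omega$ and $\omega'$ both have it, then $\kappa_n(\omega,\omega')\le n/2$. Thus, for almost every $x$ and all large $k$, we have $\mu(B_n(x,2))\le2^{-n/2}+2^{-n}$. Hence $h^{BK}_\mu(2)\ge\frac12\log2$.

\smallskip
\emph{Step 4: properties (b) and (c).} Take $\Omega=\Z_2$ with the $2$-adic metric and $m=m_0$. Say that $(\omega,\omega')$ has \emph{type $k$} if $|\omega-\omega'|_2=1/p_k$. Types are preserved by the dynamics. For fixed $\omega'$, type $k$ occurs for a set of $\omega$ of measure $1/(2p_k)$. Let $O$ be the set of pairs that have some type $k$ and satisfy $\omega\in W_k$. It is open and symmetric. Let $\phi$ be the distance to the complement of $O$ in the maximum metric. Then $\kappa_n(\omega,\omega')$ equals
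\[
v_{k,n}(\omega):=\#\{0\le i<n:\omega+i\in W_k\}
\]
for pairs of type $k$, and vanishes for pairs with no type.

Fix $n$ and a centre $(\omega',y')$. If $p_k\le n/2$, then $v_{k,n}\le w_k(n+p_k)\le\frac34n$. The types with $p_k\ge2^n$ occur for a set of $\omega$ of measure at most $2^{-n}$. At most one index $k$ satisfies $n/2<p_k<2^n$. If it exists, put $E_n=\{v_{k,n}>\frac34n\}$, so that $m(E_n)\le\frac43w_k$ by Markov's inequality. Otherwise put $E_n=\emptyset$. The set $E_n$ does not depend on the centre. By \eqref{eq:fibre}, the part of the ball outside $E_n\times Y$ has measure at most $2^{-n/4}+2^{-n}$. Therefore
\begin{equation}\label{eq:N}
N^\delta_\mu(n,2)\ge(\delta-m(E_n))\,2^{n/4-1}.
\end{equation}

For (b), let $w_k=\frac12$. When $n=2p_k$ the set $E_n$ is empty, so \eqref{eq:N} gives $h^K_\mu(2,\delta)\ge\frac14\log2$. Every $\omega$ forms a pair of type $k$ with some integer $0\le j<2p_k$. So, for any fixed $y'$, the $2p_k$ balls $B_{n_k}((j,y'),2)$ cover $W_k'\times Y$, which has measure $\frac14$. Hence $\hh^K_\mu(2,\delta)=0$ for $\delta<\frac14$.

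For (c), let $w_k$ be the power of two in $(\frac1{4k},\frac1{2k}]$. Then $m(E_n)\to0$, so \eqref{eq:N} gives $\hh^K_\mu(2,\delta)\ge\frac14\log2$ for all $\delta$. Since $w_kp_k/2\ge n_k\ge p_{k-1}$, the events $W_k'$ depend on disjoint sets of binary digits and are independent. Their measures have infinite sum, so almost every $\omega'$ lies in infinitely many of them. For each such $k$, \eqref{eq:fibre} gives $\mu(B_{n_k}((\omega',y'),2))\ge1/(2p_k)$. Hence $\hh^{BK}_\mu(2)=0$.
\end{proof}

Property (b) shows that the exceptional scales in Theorem \ref{thm:katok} do occur. Property (a) shows that unique ergodicity cannot be dropped from its last assertion. One question is left open here.

\smallskip
\noindent\textbf{Problem.} Is there a description of
\[
\sup_{\mu\in\EE_T(\XX)}\liminf_{\epsilon\to0}\frac{h^{BK}_\mu(\epsilon)}{\log\frac1\epsilon}
\]
that does not mention measures, in analogy with Theorem \ref{thm:exchange}?

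\end{document}
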